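\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{notn}[defn]{Notation}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmpl}[defn]{Example}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\diamondsuit$\par\medskip}

\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leaf}{{\downarrow}}

\begin{document}

\begin{center}
{\Large\bf Products of faces of permutahedra and associahedra\\[1mm]
as intervals: a proof by sliding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} {\it Palacios and Ronco extended the weak Bruhat
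order to surjections and to planar rooted trees, and proved that in both cases
each operation of the dendriform trialgebra is a sum over an interval. We give
a short proof which works directly with the relations generating the order. A
term of a product is viewed as a word $xy$ of real numbers, and letters of $x$
are moved at equal speed. They only meet letters lying on their right, so the
motion traces a chain. This treats the four products at once, for surjections
and for trees. The same motion shows that the order on trees is induced by the
order on surjections. Neither inversion sets nor lattice theory are used.}
\medskip

{\bf Introduction.} In \cite{LR1}, J.-L. Loday and M. Ronco showed that the
product of two permutations, or of two planar binary trees, is the sum of the
elements of an interval. Permutations and binary trees are the vertices of
permutahedra and associahedra. The faces of these polytopes are indexed by the
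set $\cP_n$ of surjections and by the set $\cT_n$ of planar rooted trees. They
also span algebras (cf. \cite{Ch} and \cite{LR2}), with a product $*$ which
splits into three operations $\succ$, $\cdot$ and $\prec$.

In \cite{PR}, P. Palacios and M. Ronco defined a weak Bruhat order on the faces
of the permutahedron of any finite Coxeter group; for $\cP_n$ it had appeared
in \cite{KLNPS}. Their main theorem says that the four products, on surjections
and on trees, are sums over intervals. Its proof goes through factorizations of
generalized shuffles and a series of inductions on wedges.

Later approaches to the product $*$ rest on two structural results. The first
is that the order is the comparison of inversion tables (cf. \cite{KLNPS} and
\cite{DHP}). The second is that the trees form a lattice quotient of the
surjections (cf. \cite{CP} and \cite{DHP}). The formula for $*$ on trees is
obtained in this setting in \cite{CP}. The shortest argument we know is the one
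of V. Pilaud and V. Pons \cite{PP} for integer relations. It takes a few lines,
but it applies to faces only once their orders have been described by
inversions (cf. \cite{CPP}). More recently, P.-L. Curien, B. Delcroix-Oger and
J. Obradovi\'c \cite{CDO} proved interval formulas for all the operations on a
larger class of nestohedra, within their theory of constructs of hypergraphs.

Here we dispense with both structural results. Every chain of surjections that
the interval formulas require comes from one observation (Lemma \ref{slide}):
a word goes up in the order when we raise letters which only meet letters on
their right. We prove the following results of \cite{PR}:
\begin{enumerate}
\item The weak Bruhat order on cosets is a partial order, in which the subfaces
of a face form an interval (Theorem \ref{cox}).
\item The four products of surjections are sums over intervals (Theorem
\ref{mainP}).
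\item The orders on $\cP_n$ induce the orders on $\cT_n$, and the fibers are
intervals (Theorem \ref{gamma}). The induced products are those of the free
dendriform trialgebra, and they are sums over intervals (Theorem \ref{mainT}
and Corollary \ref{free}).
\end{enumerate}
Each point occupies one section. We quote two facts without proof: that a
parabolic coset is an interval of the weak order, and, only for Corollary
\ref{free}, the description of the free dendriform trialgebra in \cite{LR2}.

Several ingredients are borrowed. The description of the operations by words
is that of J.-C. Novelli and J.-Y. Thibon \cite{NT}. Trapping an element of an
interval by restricting it to the two factors is the idea used in \cite{PP}.
Section 1 follows \cite{PR}, with the emphasis of \cite{DHP} on the two ends of
a coset. The words $\Min t$ and $\Max t$ come from \cite{PR}, and the
monotonicity of such projections is familiar from lattice congruences
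\cite{Re}. Following a line across a hyperplane arrangement is a classical
device. Our contribution is the choice of the lines, which avoids any global
description of the order and any separate treatment of the three operations.

\section{Weak Bruhat order on cosets}

Let $(W,S)$ be a finite Coxeter system with length function $l$. The weak
Bruhat order on $W$ is given by $x\leq_B yx$ when $l(yx)=l(y)+l(x)$. For
$J\subseteq S$, let $W_J$ be the subgroup generated by $J$, with longest
element $\omega_J$. Every coset $F=W_Jw$ is an interval $[\min F,\max F]$ of
this order, and $\max F=\omega_J\min F$ (cf. \cite[Chapters 2 and 3]{BB}). We
call $G=W_Jz$ a {\it facet} of $F=W_Kw$ if $G\subseteq F$ and
$K=J\cup\{s\}$ with $s\notin J$. We identify $w\in W$ with the coset $\{w\}$.

\begin{defn}\label{defcox}
The weak Bruhat order on cosets is the reflexive and transitive relation
generated as follows, for $G$ a facet of $F$:
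$$G<_BF\ \text{ if }\min F\in G,\qquad\qquad F<_BG\ \text{ if }\max F\in G.$$
\end{defn}

For $w=\min F$ these relations read $W_Jw<_BW_Kw<_BW_J\,\omega_Kw$. They are
the relations of \cite{PR}, where the last coset is written with the
representative $\alpha_{J,s}^{-1}w=\omega_J\omega_Kw$.

\begin{thm}\label{cox}
The relation $\leq_B$ is a partial order on cosets, whose restriction to $W$ is
the weak Bruhat order. Moreover, $G\subseteq F$ if and only if
$\min F\leq_BG\leq_B\max F$.
\end{thm}

\begin{pf}
Each generating relation fixes one of $\min$, $\max$ and raises the other. So
both are order preserving maps to $W$. They determine the coset, which gives
antisymmetry. If $l(sw)>l(w)$, then $\{w\}<_B\{w,sw\}<_B\{sw\}$. Hence the two
orders agree on $W$.

Passing repeatedly to a facet which contains $\min G$, or to one which contains
$\max G$, gives $\min G\leq_BG\leq_B\max G$. Therefore
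$\min F\leq_BG\leq_B\max F$ is equivalent to the pair of inequalities
$\min F\leq_B\min G$ and $\max G\leq_B\max F$. Since $F$ and $G$ are intervals
of $W$, this pair says that $G\subseteq F$.
\end{pf}

\section{Symmetric groups and words}

\subsection{The orders on $\cP_n$}

A {\it word} is a finite sequence of real numbers, its {\it letters}. To
{\it pack} a word $x$ is to replace its distinct values by $1,\dots,r$, keeping
their order. We denote the result by $\overline x$. The packed words of length
$n$, that is, the surjections $\{1,\dots,n\}\to\{1,\dots,r\}$, form the set
$\cP_n$. Words are always compared through their packings.

Two values $a<b$ of $x$ are {\it consecutive} if no letter of $x$ lies strictly
between them. {\it Merging} them means replacing every $b$ by $a$.

\begin{defn}\label{moves}
The orders $\subseteq$ and $\leq_B$ on $\cP_n$ are generated as follows. If
$x'$ is obtained from $x$ by merging consecutive values $a<b$, then
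$x\subseteq x'$, and
\begin{enumerate}
\item[(M1)] $x<_Bx'$ if every $a$ is on the left of every $b$,
\item[(M2)] $x'<_Bx$ if every $a$ is on the right of every $b$.
\end{enumerate}
\end{defn}

This is the case $W=S_n$ of Section 1. Indeed, $x$ corresponds to the coset
$F_x$ of the permutations $\sigma$ such that $x_i<x_j$ implies
$\sigma(i)<\sigma(j)$. The permutation $\min F_x$ breaks ties increasingly from
left to right, and $\max F_x$ breaks them decreasingly. The coset $F_x$ is a
facet of $F_{x'}$ when $x'$ comes from $x$ by one merging. It then contains
$\min F_{x'}$ exactly in case (M1), and $\max F_{x'}$ exactly in case (M2). In
particular $\leq_B$ is a partial order on $\cP_n$.

\subsection{Sliding and cutting}

Let $x$ be a word and let $A$ be a set of positions. Denote by $x^\lambda$ the
word obtained by adding $\lambda$ to the letters in the positions of $A$. We
say that $i\in A$ {\it meets} $j\notin A$ at time $\lambda$ if
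$x^\lambda_i=x^\lambda_j$.

\begin{lem}[Sliding]\label{slide}
Let $\lambda$ range over an interval of $\mathbb R$. If the positions of $A$
only meet positions on their right, then $\lambda\mapsto x^\lambda$ is weakly
increasing for $\leq_B$. If they only meet positions on their left, it is
weakly decreasing.
\end{lem}

\begin{pf}
There are finitely many meeting times, and between them the packing of
$x^\lambda$ is constant. Let $\lambda$ be a meeting time and let $\eta>0$ be
small. Each value at which a meeting occurs splits into two consecutive values
in $x^{\lambda-\eta}$ and in $x^{\lambda+\eta}$. The positions of $A$ carry the
lower one in $x^{\lambda-\eta}$ and the upper one in $x^{\lambda+\eta}$.
Merging these pairs one after the other gives back $x^\lambda$, up to packing.
Under the first hypothesis the mergings are of type (M1) for $x^{\lambda-\eta}$
and of type (M2) for $x^{\lambda+\eta}$, so
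$x^{\lambda-\eta}\leq_Bx^\lambda\leq_Bx^{\lambda+\eta}$. Under the second one
the types are exchanged.
\end{pf}

Fix $n,m\geq1$. Write $\omega\in\cP_{n+m}$ as a concatenation $xy$ with $x$ of
length $n$, and define its {\it cut}
$$c(\omega):=\big(\,\overline x,\ \overline y,\ \sgn(\max x-\max y)\,\big)
\ \in\ \cP_n\times\cP_m\times\{-1,0,1\}.$$
The target is ordered componentwise, by $\leq_B$ on the first two factors.

\begin{lem}[Cutting]\label{cut}
The map $c$ is order preserving.
\end{lem}

\begin{pf}
Consider a merging of $a<b$ in $xy$, of type (M1) or (M2). It changes
$\overline x$ only if both values occur in $x$, and then it is a merging of the
same type in $x$. The same holds for $y$. It changes the sign only if
$\{\max x,\max y\}=\{a,b\}$, and then the sign becomes $0$. As $x$ is on the
left of $y$, the sign was $-1$ in case (M1) and $1$ in case (M2).
\end{pf}

\subsection{The dendriform trialgebra of surjections}

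Let $\Bbbk$ be a field and let $\Bbbk[\cP_\infty]$ have basis
$\bigcup_{n\geq1}\cP_n$.

\begin{defn}\label{ops}
For $\gamma\in\cP_n$ and $\delta\in\cP_m$, the products $\gamma\succ\delta$,
$\gamma\cdot\delta$ and $\gamma\prec\delta$ are the sums of all
$\omega\in\cP_{n+m}$ with $c(\omega)=(\gamma,\delta,\varepsilon)$, for
$\varepsilon=-1$, $0$ and $1$ respectively. Their sum is $\gamma*\delta$.
\end{defn}

Let $r$ and $s$ be the largest letters of $\gamma$ and $\delta$. Put
$$\gamma\times\delta:=(\gamma_1,\dots,\gamma_n,\delta_1+r,\dots,\delta_m+r),
\qquad
\gamma\times'\delta:=(\gamma_1+s,\dots,\gamma_n+s,\delta_1,\dots,\delta_m).$$
A term $xy$ of $\gamma*\delta$ is uniquely of the form
$\sigma\circ(\gamma\times\delta)$, where $\sigma$ lists increasingly the values
of $x$ and then those of $y$. Here $\sigma(r)=\max x$ and $\sigma(r+s)=\max y$.
So Definition \ref{ops} agrees with the definition by shuffles in \cite{PR}.

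\begin{prop}
The space $\Bbbk[\cP_\infty]$ is a dendriform trialgebra, that is, the
following seven identities hold:
$$\begin{array}{ll@{\qquad}ll}
u\prec(v*w)=(u\prec v)\prec w&\{1\}&
u\cdot(v\prec w)=(u\cdot v)\prec w&\{1,2\}\\
u\succ(v\prec w)=(u\succ v)\prec w&\{2\}&
u\cdot(v\succ w)=(u\prec v)\cdot w&\{1,3\}\\
u\succ(v\succ w)=(u*v)\succ w&\{3\}&
u\succ(v\cdot w)=(u\succ v)\cdot w&\{2,3\}\\
u\cdot(v\cdot w)=(u\cdot v)\cdot w&\{1,2,3\}.
\end{array}$$
\end{prop}

\begin{pf}
Take basis elements $u,v,w$. Both sides of each identity are the sum of the
packed words made of three successive factors with packings $u,v,w$, whose
largest letter occurs exactly in the factors listed next to the identity.
\end{pf}

\begin{notn}\label{LU}
Let $\odot$ be one of $\succ,\cdot,\prec,*$. For $\odot\neq*$, all terms of
$\gamma\odot\delta$ have their largest letter in the same set $D$ of positions.
It consists of the positions of the maxima of the second factor for $\succ$, of
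the first factor for $\prec$, and of both for $\cdot$. For $\odot=*$, put
$D=\emptyset$. In $\gamma\times\delta$ and in $\gamma\times'\delta$, replace the
letters in $D$ by one new largest value, and pack. Call the results
$L_\odot(\gamma,\delta)$ and $U_\odot(\gamma,\delta)$.
\end{notn}

Both are terms of $\gamma\odot\delta$, since raising all the maxima of a factor
to a common value does not change its packing.

\begin{thm}\label{mainP}
For each of the four products, $\gamma\odot\delta$ is the sum of all $\omega$
such that
$$L_\odot(\gamma,\delta)\leq_B\omega\leq_BU_\odot(\gamma,\delta).$$
\end{thm}

\begin{pf}
Write $L$ and $U$ for the two bounds. Let $\omega$ be a term and let $N=n+m$.
Replace the letters of $\omega$ in $D$ by $3N$, which does not change its
packing. Slide the positions $A=\{1,\dots,n\}\setminus D$, for
$-N\leq\lambda\leq N$. They never reach $3N$, so they only meet positions of
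the second factor, which lie on their right. At the times $-N$, $0$ and $N$ the
packings are $L$, $\omega$ and $U$. By Lemma \ref{slide},
$L\leq_B\omega\leq_BU$.

Conversely, if $L\leq_B\omega\leq_BU$, then $c(L)\leq c(\omega)\leq c(U)$ by
Lemma \ref{cut}. The cuts $c(L)$ and $c(U)$ have the same first two components,
and the same third one if $\odot\neq*$. So $c(\omega)$ shares these components,
and $\omega$ is a term.
\end{pf}

\begin{exmpl}\rm
Sliding the first factor in $12*1$ traces the chain
$123<_B122<_B132<_B121<_B231$. Its first element is $12\succ1$, the second is
$12\cdot1$, and the last three are the terms of $12\prec1$.
\end{exmpl}

\begin{rem}\rm
These are the bounds of \cite{PR}. There they are written
$\sigma\circ(\gamma\times\delta)$, with $\sigma$ as follows:
$$\begin{array}{c|cccc}
&\succ&\cdot&\prec&*\\ \hline
L&{\rm id}&\zeta&\zeta'&{\rm id}\\
U&\ \xi_{r,s-1}\times1_1\ &\ (\xi_{r-1,s-1}\times1_1)\circ\zeta\ &
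\ \xi_{r,s}\ &\ \xi_{r,s}
\end{array}$$
Here $\xi_{p,q}=(q+1,\dots,q+p,1,\dots,q)$ and $1_1=(1)$, while
\begin{align*}
\zeta&=z(r-1,s-1,0)=(1,\dots,r-1,\ r+s-1,\ r,\dots,r+s-1),\\
\zeta'&=z(r-1,s)=(1,\dots,r-1,\ r+s,\ r,\dots,r+s-1).
\end{align*}
\end{rem}

\section{Planar trees}

Let $\cT_n$ be the set of planar rooted trees with $n+1$ leaves in which each
vertex has at least two children. Leaves are not counted as vertices, and
$\cT_0=\{\leaf\}$. The {\it wedge} $\bigvee(t^0,\dots,t^k)$, for $k\geq1$,
joins the trees $t^i$ to a new root. Every tree other than $\leaf$ is a wedge
in a unique way. It is convenient to put also $\bigvee(t):=t$.

Number the leaves $0,\dots,n$ from left to right. The {\it angle} $i$ lies
between the leaves $i-1$ and $i$. It belongs to the vertex at which the paths
from these leaves to the root meet.

\subsection{The orders on $\cT_n$}

Let $e$ be the edge joining a vertex $u$ of $t$ to its parent $v$, and let
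$t_e$ be the tree obtained by contracting it. We call $e$ a {\it first} edge if
$u$ is the leftmost child of $v$, and a {\it last} edge if $u$ is the rightmost
one. Equivalently, all angles of $u$ are on the left, respectively on the
right, of all angles of $v$.

\begin{defn}
The reflexive and transitive relations $\subseteq$ and $\leq_B$ on $\cT_n$ are
generated by $t\subseteq t_e$ for every $e$, and by
$$t<_Bt_e\ \text{ if $e$ is a first edge},\qquad\qquad
t_e<_Bt\ \text{ if $e$ is a last edge}.$$
\end{defn}

In terms of wedges, one may apply to any subtree the relations
$$\textstyle\bigvee\big(\bigvee(t^0,\dots,t^i),t^{i+1},\dots,t^k\big)
<_B\bigvee(t^0,\dots,t^k)
<_B\bigvee\big(t^0,\dots,t^{j},\bigvee(t^{j+1},\dots,t^k)\big),$$
for $1\leq i\leq k-1$ and $0\leq j\leq k-2$. This is the definition of
\cite{PR}. (The ranges of indices are misprinted in the arXiv version; we use
those required by its example in $\cT_2$.)

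\subsection{From words to trees}

\begin{defn}
The tree $\Gamma(x)$ of the empty word is $\leaf$. If
$x=x^0\mu\,x^1\cdots\mu\,x^k$, where $\mu$ is the largest letter of $x$ and
does not occur in the factors $x^i$, then
$\Gamma(x):=\bigvee(\Gamma(x^0),\dots,\Gamma(x^k))$.
\end{defn}

The tree $\Gamma(x)$ depends only on $\overline x$. Write the letter $x_i$ in
the angle $i$ of a tree $t$. By induction on the definition:
\begin{equation}\label{label}
\begin{minipage}{0.85\textwidth}
$\Gamma(x)=t$ if and only if all angles of each vertex carry the same value,
and each vertex other than the root has a smaller value than its parent.
\end{minipage}
\end{equation}

Number the vertices of $t$ by $1,2,\dots$ in postorder: first the subtrees of
the root, recursively and from left to right, and then the root. Reading the
angles gives a word $\Min t$. Taking the subtrees from right to left gives a
word $\Max t$. By (\ref{label}), both have tree $t$.

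\begin{thm}\label{gamma}
\begin{enumerate}
\item The surjection $\Gamma:\cP_n\to\cT_n$ preserves $\subseteq$ and $\leq_B$.
\item One has $t\leq_Bz$ if and only if $\Min t\leq_B\Min z$. In particular,
$\leq_B$ is a partial order on $\cT_n$.
\item The fiber $\Gamma^{-1}(t)$ is the interval $[\Min t,\Max t]$.
\item For each of the two orders, $t$ is below $z$ if and only if some element
of $\Gamma^{-1}(t)$ is below some element of $\Gamma^{-1}(z)$.
\end{enumerate}
\end{thm}

\begin{pf}
1. By (\ref{label}), merging $a<b$ contracts exactly the edges which join a
vertex of value $a$ to a parent of value $b$. So $\Gamma$ preserves
$\subseteq$. These edges are all first edges in case (M1), and all last edges
in case (M2). In either case no two of them share a vertex, since a vertex has
only one leftmost and one rightmost child. Contracting them one at a time shows
that $\Gamma$ preserves $\leq_B$.

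Before the other points, we show that
\begin{equation}\label{between}
\Gamma(x)=t\quad\text{implies}\quad\Min t\leq_Bx\leq_B\Max t.
\end{equation}
Let $u_1,\dots,u_p$ be the vertices in postorder. Translate $x$ so that all its
letters exceed $p$. Slide the angles of $u_1$ down to the value $1$, then those
of $u_2$ down to $2$, and so on. The vertex $u_a$ meets neither the earlier
vertices, whose values are already less than $a$, nor its ancestors, whose
values are larger than its own. All other vertices lie on its right. By Lemma
\ref{slide} the word decreases, and it ends at $\Min t$. With the postorder from
right to left the vertices met lie on the left, so the word increases to
$\Max t$.

2. One implication follows from 1. For the other, let $e$ join a vertex $u$ of
$t$ to its parent $v$. Let $x$ be obtained from $\Min t_e$ by subtracting $1/2$
in the angles of $u$. Then $\Gamma(x)=t$ by (\ref{label}), and $\Min t_e$ is
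recovered by merging the values of $u$ and $v$, which no other vertex carries.
If $e$ is a first edge, then $\Min t\leq_Bx<_B\Min t_e$, by (\ref{between}) and
(M1). If $e$ is a last edge, then $u$ comes just before $v$ in postorder, so
$\overline x=\Min t$, and $\Min t_e<_B\Min t$ by (M2). Thus $\Min$ preserves
the generating relations. As it is injective, $\leq_B$ is antisymmetric on
$\cT_n$.

3. One inclusion is (\ref{between}). If $\Min t\leq_B\gamma\leq_B\Max t$, then
$t\leq_B\Gamma(\gamma)\leq_Bt$ by 1, so $\Gamma(\gamma)=t$.

4. For $\leq_B$ this follows from 1 and 2. For $\subseteq$, one implication is
1. If $t\subseteq z$, take the letterwise sum $x=\Min z+\eta\Min t$ with
$\eta>0$ small. Then $x\subseteq\Min z$, and $\Gamma(x)=t$ by (\ref{label}).
\end{pf}

\subsection{The dendriform trialgebra of trees}

Let $\mu$ be the largest letter of a concatenation $xy$. Write
\begin{equation}\label{dec}
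x=x^0\mu\,x^1\cdots\mu\,x^k,\qquad y=y^0\mu\,y^1\cdots\mu\,y^h,
\end{equation}
with no $\mu$ in the factors; one of $k$, $h$ may be $0$. Then
$\Gamma(x)=\bigvee(\Gamma(x^0),\dots,\Gamma(x^k))$, likewise for $y$, and
\begin{equation}\label{concat}
\textstyle\Gamma(xy)=\bigvee\big(\Gamma(x^0),\dots,\Gamma(x^{k-1}),\
\Gamma(x^ky^0),\ \Gamma(y^1),\dots,\Gamma(y^h)\big).
\end{equation}
For non-empty $x$ and $y$, the sign of $\max x-\max y$ is $-1$ if $k=0$, it is
$1$ if $h=0$, and it is $0$ otherwise.

\begin{lem}\label{cutT}
For $x$ and $y$ of lengths $n,m\geq1$, the rule
$$c(\Gamma(xy)):=\big(\Gamma(x),\ \Gamma(y),\ \sgn(\max x-\max y)\big)$$
defines an order preserving map
$c:\cT_{n+m}\to\cT_n\times\cT_m\times\{-1,0,1\}$.
\end{lem}

\begin{pf}
The angles of the root of $\Gamma(xy)$ are the positions of $\mu$. So this tree
determines $k$, $h$, the sign, the lengths of all factors in (\ref{dec}), and
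the subtrees in (\ref{concat}). The subtree $\Gamma(x^ky^0)$ determines
$\Gamma(x^k)$ and $\Gamma(y^0)$, trivially if one of the two words is empty and
by induction on the length otherwise. Hence $c$ is well defined. It is computed
by applying $\Min$, cutting the word, and applying $\Gamma$ to the two factors.
Each step is order preserving, by Theorem \ref{gamma} and Lemma \ref{cut}.
\end{pf}

Let $\Bbbk[\cT_\infty]$ have basis $\bigcup_{n\geq1}\cT_n$. As in \cite{PR},
the induced product $t\odot z$ is the sum, without repetition, of the trees of
all terms of the products $\gamma\odot\delta$ with $\Gamma(\gamma)=t$ and
$\Gamma(\delta)=z$. One also puts $t*\leaf=t=\leaf*t$. By Lemma \ref{cutT},
these products are given by Definition \ref{ops} with trees in place of words.
In particular $*$ is the sum of the other three, and
$t\mapsto\sum_{\Gamma(\gamma)=t}\gamma$ embeds $\Bbbk[\cT_\infty]$ in
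$\Bbbk[\cP_\infty]$ as a dendriform trialgebra.

\begin{notn}
The tree $t/z$ is obtained by grafting $t$ on the leftmost leaf of $z$, and
$t\backslash z$ by grafting $z$ on the rightmost leaf of $t$. For
$t=\bigvee(t^0,\dots,t^k)$ and $z=\bigvee(z^0,\dots,z^h)$ we write, linearly in
$w$,
$$\textstyle C(w):=\bigvee(t^0,\dots,t^{k-1},w,z^1,\dots,z^h).$$
These decompositions depend on the product $\odot$ under consideration. We take
the trivial one $k=0$, $t^0=t$ for $\succ$ and $*$, and the trivial one $h=0$,
$z^0=z$ for $\prec$ and $*$. Otherwise we decompose at the root.
\end{notn}

\begin{thm}\label{mainT}
For each of the four products and all trees $t,z\neq\leaf$,
$$t\odot z\ =\ C(t^k*z^0)\ =\sum_{C(t^k/z^0)\,\leq_B\,w\,\leq_B\,
C(t^k\backslash z^0)}w.$$
Explicitly, with both trees decomposed at the root, the products are the sums
over the following intervals:
$$\begin{array}{ll}
t\succ z:&\big[\,t/z,\ \ \bigvee(t\backslash z^0,z^1,\dots,z^h)\,\big],\\[1mm]
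t\cdot z:&\big[\,\bigvee(t^0,\dots,t^{k-1},t^k/z^0,z^1,\dots,z^h),\ \
\bigvee(t^0,\dots,t^{k-1},t^k\backslash z^0,z^1,\dots,z^h)\,\big],\\[1mm]
t\prec z:&\big[\,\bigvee(t^0,\dots,t^{k-1},t^k/z),\ \ t\backslash z\,\big],\\[1mm]
t*z:&\big[\,t/z,\ \ t\backslash z\,\big].
\end{array}$$
\end{thm}

\begin{pf}
The first equality is trivial for $*$. For the other products, the words $xy$
which give terms of $t\odot z$ are exactly those of the form (\ref{dec}) with
$\Gamma(x^i)=t^i$ and $\Gamma(y^j)=z^j$. These factors may be chosen
independently, and $\Gamma(x^ky^0)$ runs over the terms of $t^k*z^0$. The
equality now follows from (\ref{concat}), since $C$ is injective on trees.

By (\ref{concat}) and induction, $\Gamma(xy)$ equals $\Gamma(x)/\Gamma(y)$ when
all letters of $x$ are smaller than all letters of $y$. It equals
$\Gamma(x)\backslash\Gamma(y)$ when they are all larger. Let $\Gamma(\gamma)=t$
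and $\Gamma(\delta)=z$. In the word $L_\odot(\gamma,\delta)$ the letters of
$x^k$ are smaller than those of $y^0$, and in $U_\odot(\gamma,\delta)$ they are
larger (for $*$, read $x^k=x$ and $y^0=y$). So, whatever $\gamma$ and $\delta$,
$$\Gamma(L_\odot(\gamma,\delta))=C(t^k/z^0),\qquad
\Gamma(U_\odot(\gamma,\delta))=C(t^k\backslash z^0).$$
These two trees are terms of $t\odot z$. Every term lies between them, by
Theorem \ref{mainP} and because $\Gamma$ is order preserving. Conversely, by
Lemma \ref{cutT}, the cut of a tree lying between them has the first two
components $t$ and $z$, and has their common sign if $\odot\neq*$. Such a tree
is a term.
\end{pf}

Loday and Ronco \cite[Section 2]{LR2} proved that the free dendriform
trialgebra on one generator is $\bigoplus_{n\geq1}\Bbbk[\cT_n]$, with the
operations defined recursively by
\begin{align*}
t\succ z&=\textstyle\bigvee(t*z^0,z^1,\dots,z^h),\\
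t\cdot z&=\textstyle\bigvee(t^0,\dots,t^{k-1},t^k*z^0,z^1,\dots,z^h),\\
t\prec z&=\textstyle\bigvee(t^0,\dots,t^{k-1},t^k*z),
\end{align*}
where both trees are decomposed at the root and $\leaf$ is a unit for $*$. This
is the first equality of Theorem \ref{mainT}.

\begin{cor}\label{free}
With the induced products, $\Bbbk[\cT_\infty]$ is the free dendriform
trialgebra on one generator. Its operations are the sums over the intervals of
Theorem \ref{mainT}.
\end{cor}
\bigskip

\noindent{\bf Final comment.} Lemma \ref{slide} only constructs chains, and
Lemma \ref{cut} only inspects one generating relation at a time. At no point do
we decide whether two arbitrary faces are comparable, or whether they have a
least upper bound. These questions are settled in \cite{KLNPS} and \cite{DHP},
and the argument above shows that the interval formulas do not depend on them.

\end{document}
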